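\documentclass{amsart}
\usepackage{amssymb}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\Q}{{\mathbb Q}}

\theoremstyle{plain}
\newtheorem{Lemma}{\sc Lemma}
\newtheorem{Theorem}{\sc Theorem}
\newtheorem{Corollary}{\sc Corollary}
\theoremstyle{remark}
\newtheorem{Remark}{\sc Remark}

\begin{document}

\title{On embeddings of Hall groups in 2-generated metabelian groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Mikaelian and Olshanskii proved that the abelian subgroups of finitely generated abelian-by-polycyclic groups are exactly the Hall groups, and that each of them embeds in the derived subgroup of a 2-generated metabelian group. In this note we give a short proof of their theorem. The embedding comes from two explicit $2\times 2$ matrices and one commutator computation, which handle the torsion and torsion free parts together. The results of P.~Hall needed for the converse are included with proofs.
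\end{abstract}


\maketitle

{\small \parskip0mm \tableofcontents }

\section{Introduction}
\label{Introduction}

\noindent
In the 1950s P.~Hall~\cite{Hall54, Hall59} found strong restrictions on an abelian normal subgroup of a finitely generated group when the quotient is polycyclic. V.~H.~Mikaelian and A.~Yu.~Olshanskii~\cite{MO} named the groups obeying these restrictions after him. An abelian group $H$ is a {\it Hall group} if

(1) $H$ is at most countable;

(2) $H=T\oplus K$ with $T$ bounded (that is, of finite exponent) and $K$ torsion free;

(3) there are a free abelian subgroup $F\le K$ and a finite set of primes $\pi$ such that $K/F$ is a torsion $\pi$-group.

The main result of~\cite{MO} is that the same conditions describe all abelian subgroups, whether normal or not.

\begin{Theorem}[Mikaelian and Olshanskii]
\label{main}
An abelian group embeds in a finitely generated abelian-by-polycyclic group precisely when it is a Hall group. In that case it embeds in the derived subgroup of some $2$-generated metabelian group.
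\end{Theorem}

The only earlier proof known to us is the original one. It first embeds the torsion free part. The torsion is then obtained from a suitable quotient of a free group, using verbal subgroups, a limiting argument for their exponents, and the Magnus--Shmel'kin embedding in a wreath product. We replace this whole construction by a pair of matrices.

For $n\ge 2$ let $\Z_n=\Z/n\Z$ and $D_n=\Z[1/n]$, and consider the commutative ring of Laurent polynomials
$$
R_n=(\Z_n\times D_n)[x,x^{-1}].
$$
Its additive group is $(\Z_n\oplus D_n)^{\infty}$, the direct sum of countably many copies of $\Z_n\oplus D_n$. The constant $y=(1,n)\in \Z_n\times D_n$ is a unit, with inverse $(1,1/n)$.

\begin{Theorem}
\label{matrices}
The matrices
$$
a=\begin{pmatrix} x&0\\ 0&1\end{pmatrix},\qquad
b=\begin{pmatrix} y&1\\ 0&1\end{pmatrix}
$$
over $R_n$ generate a metabelian group $G_n$ with derived subgroup $G_n'\cong(\Z_n\oplus D_n)^{\infty}$.
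\end{Theorem}

Matrices of this shape go back to W.~Magnus~\cite{Magnus}. With two independent variables $x$ and $y$, this very pair is used in~\cite[Section 2]{Ol} to study the free metabelian group of rank 2. With the coefficient ring $D_n$ and $y=n$, it gives essentially the torsion free group of~\cite[Lemma 2]{MO}. Our contribution is the choice of the ring $\Z_n\times D_n$ and of its unit $(1,n)$, which supplies the torsion with no further work. For the related question of which abelian groups are derived subgroups of finitely generated groups, see~\cite[Section 5.3]{ACCMQ}.

G.~Baumslag~\cite{Baumslag90} expected a finitely generated metabelian group to have only countably many abelian subgroups up to isomorphism. This was disproved in~\cite[Theorem 2]{MO}, and we recover that result in the following form.

\begin{Corollary}
\label{cardin}
For every prime $p$, the abelian subgroups of $G_p$ fall into $2^{\aleph_0}$ isomorphism classes.
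\end{Corollary}

Sections~\ref{Necessity} and~\ref{Embeddings} contain the two halves of the proof of Theorem~\ref{main} and can be read in either order. Corollary~\ref{cardin} is proved in Section~\ref{Non-isomorphic}. Beyond basic algebra, the proof of Theorem~\ref{main} uses only the following textbook facts (see~\cite{Robinson}, and~\cite{Lang} for the last one).
\begin{itemize}
\item Polycyclic groups are finitely presented, and their subgroups are finitely generated.
\item A bounded abelian group is a direct sum of cyclic groups.
\item If the torsion subgroup of an abelian group is bounded, then it is a direct summand.
\item Submodules of free modules over a principal ideal domain are free.
\end{itemize}

For an abelian group $A$, we write $A[1/n]=A\otimes D_n$ for the $D_n$-module of fractions $v/n^k$, $v\in A$. This localization preserves exact sequences, and $A\le A[1/n]$ when $A$ is torsion free.

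\begin{Remark}
\label{universal}
As observed in~\cite[Remark 1]{MO}, every Hall group $T\oplus K$ embeds in some $(\Z_n\oplus D_n)^{\infty}$. Indeed, take $n\ge 2$ divisible by the exponent of $T$ and by all primes of $\pi$. Then $T$ is a direct sum of at most countably many cyclic groups, each of which embeds in $\Z_n$. Also $(K/F)[1/n]=0$, so $K\le K[1/n]=F[1/n]$, and this is a direct sum of at most countably many copies of $D_n$.
\end{Remark}

\section{Necessity}
\label{Necessity}

Call an abelian group $A$ {\it free away from $n$} if $A[1/n]$ is a free $D_n$-module. This property persists when $n$ is replaced by a multiple, and every finitely generated abelian group has it for some $n$. It passes to subgroups, since $D_n$ is a principal ideal domain. Finally,
\begin{itemize}
\item[$(*)$] if $A$ is the union of a finite or infinite chain $0=A_0\le A_1\le\cdots$ whose factors are all free away from $n$, then $A$ is free away from $n$.
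\end{itemize}
Indeed, each $A_i[1/n]$ has a free complement in $A_{i+1}[1/n]$, and $A[1/n]$ is the direct sum of these complements.

The next lemma and the method of its proof are due to Hall (\cite{Hall54} and \cite[Lemma 5.2]{Hall59}; see also \cite[4.3.3]{LR}). The proof in~\cite{MO} quotes Hall's results; we give the argument to keep the note self-contained.

\begin{Lemma}
\label{Hall}
Let $P$ be a polycyclic group and $M$ a finitely generated $\Z P$-module. Then $M$ is free away from some $n$, and $M$ is Noetherian.
\end{Lemma}

\begin{proof}
We use induction on the length of a subnormal series of $P$ with cyclic factors, the case $P=1$ being clear. Thus let $P=\langle t\rangle Q$, where $Q$ is a normal subgroup for which the lemma holds. A finite generating set of $M$ generates a Noetherian $\Z Q$-submodule $U$. Put
$$
M_{i,j}=t^iU+t^{i+1}U+\dots+t^jU \qquad (M_{i,j}=0 \text{ if } i>j).
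$$
These are $\Z Q$-submodules because $Q$ is normal, and $M$ is the union of the chain
$$
0\le M_{0,0}\le M_{0,1}\le M_{-1,1}\le M_{-1,2}\le M_{-2,2}\le\cdots .
$$
Each step adds one summand $t^sU$ at an end of the sum. Multiplying by $t^{-s}$, we see that the corresponding factor is isomorphic, as an abelian group, to
$$
U/(U\cap M_{1,k})\quad\text{or}\quad U/(U\cap M_{-k,-1})\qquad\text{for some } k\ge 0.
$$
Both denominators increase with $k$, and so they stabilize. Hence this list consists of finitely many finitely generated $\Z Q$-modules. By induction they are free away from a common $n$, and by $(*)$ so is $M$.

The second assertion is proved like Hilbert's basis theorem. For a $\Z P$-submodule $N\le M$ and $k\ge 0$, put $U_k(N)=U\cap(N+M_{1,k})$. These $\Z Q$-submodules of $U$ are finitely generated and increase with $k$, so they are constant from some $k=r$ on. Write finitely many generators of each $U_k(N)$, $k\le r$, as sums of an element of $N$ and an element of $M_{1,k}$. The elements of $N$ that occur generate a $\Z P$-submodule $L\le N$ with $U_k(L)=U_k(N)$ for $k\le r$, and hence for all $k$.

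We show that $N\cap M_{0,k}\le L$ by induction on $k$, starting from $M_{0,-1}=0$. Let $w=u+v\in N$ with $u\in U$ and $v\in M_{1,k}$. Then $u\in U_k(N)=U_k(L)$, so for some $l\in L$ we have
$$
w-l\in N\cap M_{1,k}=t(N\cap M_{0,k-1})\le L.
$$
Thus $w\in L$. Every element of $N$ is moved into some $M_{0,k}$ by a power of $t$, and therefore $N=L$ is finitely generated.
\end{proof}

\begin{Lemma}
\label{nec}
Every abelian subgroup $H$ of a finitely generated abelian-by-polycyclic group $G$ is a Hall group.
\end{Lemma}

\begin{proof}
Write $P=G/B$, with $B$ abelian and $P$ polycyclic. As $G$ is finitely generated and $P$ is finitely presented, $B$ is the normal closure of a finite set, that is, a finitely generated $\Z P$-module. By Lemma~\ref{Hall}, $B$ is free away from some integer. By the same lemma its torsion subgroup is finitely generated as a module, and so is bounded.

These two properties pass to $H\cap B$. They also hold for $H/(H\cap B)$, which embeds in $P$ and so is finitely generated. Hence the torsion subgroup $T$ of $H$ is bounded, and by $(*)$ the group $H$ is free away from some $n$.

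It follows that $H=T\oplus K$, where $K$ is torsion free and $K[1/n]$ is a free $D_n$-module. After multiplying the members of a basis of $K[1/n]$ by powers of $n$, we may assume that they lie in $K$. They generate a free abelian subgroup $F$, and every element of $K/F$ is killed by a power of $n$. Finally, $H$ is at most countable because $G$ is.
\end{proof}

\section{Embeddings of Hall groups}
\label{Embeddings}

\begin{proof}[\bf Proof of Theorem~\ref{matrices}]
The ring $R_n$ is generated by $x^{\pm1}$ and $y^{\pm1}$. Indeed, the subring they generate contains
$$
e=y-n\cdot 1=(1,0)\qquad\text{and}\qquad (1-e)y^{-k}=(0,n^{-k})\quad (k\ge 0),
$$
and these elements generate the additive group of $\Z_n\times D_n$.

Write $u(r)=\left(\begin{smallmatrix}1&r\\0&1\end{smallmatrix}\right)$ for $r\in R_n$, so that $u(r)u(s)=u(r+s)$. Every matrix in $G_n$ has bottom row $(0,1)$, and its upper left entry defines a homomorphism from $G_n$ to the abelian group of units of $R_n$. Hence $G_n'=u(I)$ for an additive subgroup $I$ of $R_n$; in particular, $G_n$ is metabelian. Matrix multiplication gives
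$$
a\,u(r)\,a^{-1}=u(xr),\qquad b\,u(r)\,b^{-1}=u(yr),\qquad aba^{-1}b^{-1}=u(x-1).
$$
Since $G_n'$ is normal, the first two formulas show that $I$ is invariant under multiplication by $x^{\pm1}$ and $y^{\pm1}$. Thus $I$ is an ideal, and it contains $(x-1)R_n$ by the third formula. In fact $I=(x-1)R_n$, because $a$ and $b$ commute modulo the normal subgroup $u((x-1)R_n)$.

Multiplication by $x-1$ preserves the leading coefficient of a non-zero Laurent polynomial, so it is injective. Therefore $G_n'$ is isomorphic to the additive group of $R_n$, which is $(\Z_n\oplus D_n)^{\infty}$.
\end{proof}

\begin{proof}[\bf Proof of Theorem~\ref{main}]
By Remark~\ref{universal} and Theorem~\ref{matrices}, every Hall group embeds in $G_n'$ for some $n$. The group $G_n$ is 2-generated and metabelian. It is abelian-by-polycyclic, since $G_n/G_n'$ is a finitely generated abelian group. The converse is Lemma~\ref{nec}.
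\end{proof}

\section{Non-isomorphic subgroups of $D_p^2$}
\label{Non-isomorphic}

In~\cite{MO} the non-isomorphic subgroups come from rigid systems of abelian groups. A standard counting argument is enough for this purpose.

\begin{proof}[\bf Proof of Corollary~\ref{cardin}]
The countable group $G_p$ has at most $2^{\aleph_0}$ subgroups, and it contains $D_p^2$ by Theorem~\ref{matrices}. The quasicyclic group $D_p/\Z$ has $2^{\aleph_0}$ endomorphisms $\varphi$, namely the multiplications by $p$-adic integers. They give pairwise distinct subgroups
$$
A_\varphi=\{(r,s)\in D_p^2 \mid s+\Z=\varphi(r+\Z)\},
$$
all lying between $\Z^2$ and $\Q^2$. A homomorphism $A_\varphi\to\Q^2$ is determined by the images of $(1,0)$ and $(0,1)$, so only countably many subgroups of $\Q^2$ are isomorphic to a given $A_\varphi$. Hence the groups $A_\varphi$ represent $2^{\aleph_0}$ isomorphism classes.
\end{proof}

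\end{document}
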